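\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem*{main}{Theorem}
\newtheorem*{hering}{Hering's theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GaL}{\Gamma\mathrm L}
\newcommand{\Gt}{\mathrm G_2}

\title[Reducible linear groups with three orbits]{Reducible linear groups with three orbits:\\ a short computer-free proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Liu, Yi and Zhu proved that a reducible subgroup $G$ of $\GL_n(p)$ with $O_p(G)=1$ and three orbits on vectors is conjugate to one of two copies of $\GL_3(2)$ in $\GL_4(2)$. We give a short proof based on the kernel and image of $z-1$, where $z$ is central in a Sylow $p$-subgroup. Like the original proof, it uses Hering's list of transitive linear groups. It needs no computer calculation, no cohomology, and no classification of subgroups of prime power index.
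\end{abstract}

\maketitle

\section{Introduction}

The group $\GL_4(2)\cong A_8$ has a subgroup $A_7$ that is $2$-transitive both on the $15$ nonzero vectors and on the $15$ hyperplanes of $\F_2^4$. Let $H_1$ be the stabilizer in $A_7$ of a nonzero vector, and $H_3$ the stabilizer of a hyperplane. Both are isomorphic to the simple group $\GL_3(2)$; see \cite{Atlas}. These are the groups called $G_1$ and $G_2$ in \cite[Construction 2.1]{LLYZ}.

\begin{main}[Li, Liu, Yi and Zhu \cite{LLYZ}]
Let $p$ be a prime, let $V=\F_p^n$, and let $G\le\GL(V)$ be reducible with $O_p(G)=1$. Then $G$ has exactly three orbits on $V$ if and only if $V=\F_2^4$ and $G$ is conjugate in $\GL_4(2)$ to $H_1$ or $H_3$.
\end{main}

\subsection*{Previous work}
The theorem classifies the imprimitive affine groups $V{:}G$ of rank $3$ with $O_p(G)=1$. The primitive affine groups of rank $3$ were classified by Foulser \cite{Fo} and Liebeck \cite{Lie}. The two examples were observed by Huang, Li and Zhu \cite{HLZ}.

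The only earlier proof of the theorem known to us is that of \cite{LLYZ}. It treats three cases, according to the kernels of $G$ on an invariant subspace $W$ and on $V/W$, and it applies Hering's theorem to both modules. It also uses Guralnick's classification of subgroups of prime power index in simple groups \cite{Gu}, the K\"unneth formula, Hilbert's Theorem 90, and a theorem on the first cohomology of groups of Lie type. Five of its lemmas depend on \textsc{Magma} computations.

\subsection*{What is new}
The contribution of this note is the proof. Let $P$ be a Sylow $p$-subgroup of $G$. We show that \emph{every $P$-invariant subspace either contains $W$ or is contained in $W$}. After passing to the dual space if necessary, it follows that $G$ is faithful on $W$ and that no nonidentity element of $Z(P)$ fixes a vector outside $W$. This part (Section~\ref{s:sylow}) is elementary.

We then apply Hering's theorem once, to $W$, and examine one central element of $P$ (Section~\ref{s:proof}). We need no classification of the action on $V/W$ and no separate treatment of field automorphisms. None of the other tools listed above is used, and no result of \cite{HLZ} or \cite{LLYZ} is assumed. Through Hering's theorem, the proof still depends on the classification of finite simple groups.

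\subsection*{Conventions}
Groups act on the left, and $C_M(X)$ is the space of fixed vectors of $X$ in a module $M$. We often use two basic facts: a $p$-group acting on a nonzero finite $\F_p$-space fixes a nonzero vector, and a nontrivial normal subgroup of a $p$-group meets the centre nontrivially.

\section{Central elements of a Sylow subgroup}\label{s:sylow}

An element of $\GL(V)$ fixes equally many vectors in $V$ and in the dual space $V^*$, because a matrix and its transpose have the same rank. Orbit counting therefore gives the familiar fact (Brauer's permutation lemma) that
\begin{equation}\label{e:dual}
\text{a subgroup of $\GL(V)$ has equally many orbits on $V$ and on $V^*$.}
\end{equation}
By the $2$-transitivity of $A_7$, the group $H_1$ has orbits of lengths $1,1,14$ on $\F_2^4$, and so does $H_3$ on the dual space. With \eqref{e:dual}, this proves the ``if'' part of the theorem.

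From now on, let $G\le\GL(V)$ have three orbits and $O_p(G)=1$. Let $0<W<V$ be $G$-invariant, and put $U=V/W$. The orbits must be
\[
\{0\},\qquad W\setminus\{0\},\qquad V\setminus W.
\]
By \eqref{e:dual}, the same hypotheses hold for $G$ on $V^*$, which has the submodule $U^*$ with quotient $W^*$. Until the last paragraph of the proof we therefore assume that
\begin{equation}\label{e:size}
|U|\le |W|.
\end{equation}
Fix a Sylow $p$-subgroup $P$ of $G$.

\begin{lemma}\label{l:compare}
$|W|$ divides $|G|$, and every $P$-invariant subspace $M$ of $V$ satisfies $M\subseteq W$ or $M\supseteq W$.
\end{lemma}

\begin{proof}
Let $v\in V\setminus W$. The index $|G:G_v|=|W|(|U|-1)$ divides $|G:P|\,|P:P_v|$. Hence $|W|$ divides the length of the orbit $Pv$, and in particular it divides $|G|$.

Suppose $M\not\subseteq W$. Then $P$ fixes a nonzero element $v+W$ of $(M+W)/W$, where we may take $v\in M$. The orbit $Pv$ lies in $v+W$ and has at least $|W|$ elements. So $v+W=Pv\subseteq M$, and $W\subseteq M$.
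\end{proof}

\begin{lemma}\label{l:central}
Let $1\ne z\in Z(P)$ and put $N=z-1$.
\begin{enumerate}
\item[(a)] $C_V(z)$ is a proper subspace of $W$.
\item[(b)] $C_U(z)$ embeds in $W/NW$ as a $C_G(z)$-module.
\item[(c)] $|NU|\le|NW|$.
\item[(d)] If $p=2$ and $z^2=1$, then $z$ acts trivially on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\ker N=C_V(z)$ and $NV$ are $P$-invariant, so Lemma~\ref{l:compare} applies to them.

(a) If this fails, then $\ker N\supseteq W$. Thus $|NV|\le|U|\le|W|$, which forces $NV\subseteq W$. So $z$ acts trivially on both $W$ and $U$. The elements of $G$ with this property form a normal $p$-subgroup, contrary to $O_p(G)=1$.

(b) The map $v+W\mapsto Nv+NW$ is a well-defined $C_G(z)$-homomorphism from $C_U(z)$ to $W/NW$. If $Nv=Nw$ with $w\in W$, then $v-w\in C_V(z)\subseteq W$. So the map is injective.

(c) If $NV\subseteq W$, then $NU=0$. Otherwise $NV\supseteq W$, and (a) and \eqref{e:size} give
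\[
|NU|=\frac{|NV|}{|W|}=\frac{|U|}{|C_V(z)|}\le\frac{|W|}{|C_W(z)|}=|NW|.
\]

(d) Here $N^2=0$, so $NV\subseteq C_V(z)\subseteq W$.
\end{proof}

\begin{lemma}\label{l:faithful}
$G$ acts faithfully on $W$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel. By Lemma~\ref{l:central}(a), $K\cap Z(P)=1$. Hence $K\cap P=1$, and $p\nmid|K|$. By Maschke's theorem, $V=C_V(K)\oplus[V,K]$. The $G$-invariant subspace $[V,K]$ meets $W\subseteq C_V(K)$ trivially, so it is zero by Lemma~\ref{l:compare}. Thus $K=1$.
\end{proof}

\section{Quoted results}\label{s:quoted}

We use the classification of transitive linear groups, due to Huppert \cite{Hu} in the solvable case and to Hering \cite{He}. The full list is in \cite[Appendix 1]{Lie}. Here we collect under (ii) all its members that are semilinear of dimension at most $2$.

\begin{hering}
Let $W\neq0$ be a finite $\F_p$-space and let $X\le\GL(W)$ be transitive on $W\setminus\{0\}$. Then $W$ can be identified with $\F_q^m$, where $q=p^f$, so that $X\le\GaL_m(q)$ and one of the following holds.
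\begin{enumerate}
\item[(i)] $X$ has a normal subgroup $S$, acting naturally on $W$, which is $\SL_m(q)$ with $m\ge3$, or $\Sp_m(q)$ with $m\ge4$ even, or $\Gt(q)$ with $m=6$ and $q$ even.
\item[(ii)] $m\le2$.
\item[(iii)] $(|W|,X)$ is $(2^4,A_6)$, $(2^4,A_7)$, $(2^6,\Gt(2)')$ or $(3^6,\SL_2(13))$; or $|W|=3^4$ and $X$ is an extension of a normal $2$-subgroup by a subgroup of $S_5$.
\end{enumerate}
\end{hering}

In (ii), the $p$-part of $|X|$ is at most $q^{m-1}f<|W|$. In (iii), it is at most $2^3$, $2^3$, $2^5$, $3$, $3$ respectively. So \emph{only {\rm(i)} can occur when $|W|$ divides $|X|$}. This way of shortening the list is also used in \cite{HLZ,LLYZ}.

We also need the following textbook facts about the groups $S$ in (i); see \cite[Chapter~3 and \S4.3]{Wi} and \cite[Chapters 2 and 3]{GLS}. Transvections are understood over $\F_q$.

\begin{enumerate}
\item[(F1)] The group $\SL_m(q)$ contains $(q^m-1)(q^{m-1}-1)/(q-1)$ transvections, and $\Sp_m(q)$ contains $q^m-1$. In either group, the conjugates of any one transvection generate the group.
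\item[(F2)] Let $q$ be even. A nontrivial normal subgroup of $\Gt(q)$ has index at most $2$. The centre of a Sylow $2$-subgroup is a long root subgroup. It is elementary abelian, and it commutes with the subgroup $\SL_2(q)$ belonging to the two short roots $\pm\beta$ orthogonal to that long root. The weights of the natural $6$-dimensional module are the six short roots.
\end{enumerate}

\section{Proof of the theorem}\label{s:proof}

By Lemmas~\ref{l:compare} and~\ref{l:faithful}, $G$ is a transitive linear group on $W$ whose order is divisible by $|W|$. Hence $W=\F_q^m$ and $S\trianglelefteq G\le\GaL_m(q)$, with $S$ as in (i). We put an $\F_q$-structure on $W$ only; $V$ and $U$ remain $\F_p$-spaces.

Choose $1\ne z\in S\cap Z(P)$ as follows. If $S$ is $\SL_m(q)$ or $\Sp_m(q)$, then $P$ permutes the transvections of $S$ by conjugation, and their number is prime to $p$. So $P$ centralizes a transvection $z$. As $z$ is a $p$-element, it lies in $Z(P)$. If $S=\Gt(q)$, then $Z(P\cap S)$ is normal in $P$, so by (F2) it contains a long root involution $z\in Z(P)$. Put $N=z-1$.

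The first three steps exclude every $S$ other than $\SL_3(2)$.

\subsection*{Step 1: $S$ is not $\SL_m(q)$ or $\Sp_m(q)$ with $m\ge4$}
Suppose it is. For $w\in W$ write $Nw=\varphi(w)e$, where $0\ne e\in W$ and $\varphi$ is a nonzero $\F_q$-linear form with $\varphi(e)=0$. Then $NW=\F_qe$.

The module $C_U(z)$ has a nonzero $C_S(z)$-invariant subgroup of order at most $q$. Indeed, if $NU\ne0$, take $NU\cap C_U(z)$ and use Lemma~\ref{l:central}(c). If $NU=0$, then $S$ acts trivially on $U$ by (F1), and any subgroup of order $p$ will do. By Lemma~\ref{l:central}(b), there is therefore a $C_S(z)$-invariant subgroup
\[
Y\le W/\F_qe\qquad\text{with}\qquad 1<|Y|\le q.
\]

Let $c+\F_qe$ be a nonzero element of $Y$. We choose $d\in W\setminus\F_qe$ and an $\F_q$-linear form $\psi$ such that
\[
\varphi(d)=\psi(d)=\psi(e)=0,\qquad \psi(c)\ne0.
\]
\begin{itemize}
\item For $\SL_m(q)$, take any $\psi$ with $\psi(e)=0\ne\psi(c)$. Then take $d\notin\F_qe$ in $\ker\varphi\cap\ker\psi$, which has dimension at least $m-2\ge2$.
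\item For $\Sp_m(q)$, with form $B$, we have $\ker\varphi=e^\perp$. Take $d\in e^\perp$ outside its two proper subspaces $\F_qe$ and $e^\perp\cap c^\perp$, and put $\psi=B(\,\cdot\,,d)$.
\end{itemize}
In both cases the maps $g_\alpha\colon w\mapsto w+\alpha\psi(w)d$, for $\alpha\in\F_q$, lie in $S$ and commute with $z$. Since $g_\alpha c-c=\alpha\psi(c)d$, the group $Y$ contains the images of all multiples of $d$. These are $q$ distinct elements, and $\psi$ vanishes on them. But $Y$ also contains $c+\F_qe$, on which $\psi$ does not vanish. So $|Y|>q$, a contradiction.

\subsection*{Step 2: $S$ is not $\SL_3(q)$ with $q$ odd}
Suppose it is. Choose a basis $e_1,e_2,e_3$ of $W$ in which $z$ acts as $1+E_{13}$, where the $E_{ij}$ are matrix units. Let $x,y\in S$ act on $W$ as $1+E_{12}$ and $1+E_{23}$. Since $G$ is faithful on $W$, the relations $xz=zx$ and $xy=zyx$ hold in $G$. As operators on $V$, therefore,
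\begin{equation}\label{e:heis}
(x-1)N=N(x-1),\qquad (x-1)(y-1)-(y-1)(x-1)=Nyx.
\end{equation}

The $p$-group $\langle x,y\rangle$, which contains $z$, fixes a nonzero $v+W\in U$. Put $c=Nv\in W$, and let $\alpha$ be the $e_3$-coordinate of $(x-1)v\in W$. Apply the second identity in \eqref{e:heis} to $v$. Since $yxv\in v+W$ and $(x-1)W=NW=\F_qe_1$, we get
\[
c\equiv-\alpha e_2\pmod{\F_qe_1}.
\]
Hence $(x-1)c=-\alpha e_1$. The first identity, applied to $v$, gives $(x-1)c=\alpha e_1$. As $q$ is odd, $\alpha=0$. So $Nv=Nw$ for some $w\in W$, and $z$ fixes $v-w\notin W$. This contradicts Lemma~\ref{l:central}(a).

\subsection*{Step 3: $S$ is not $\Gt(q)$, nor $\SL_3(q)$ with $q>2$ even}
Suppose it is. We first find an element $s\in C_S(z)$ of odd order with $C_W(s)=0$.
\begin{itemize}
\item For $\SL_3(q)$, with $z=1+E_{13}$, take $s=\mathrm{diag}(\alpha,\alpha^{-2},\alpha)$ with $\alpha\in\F_q\setminus\{0,1\}$.
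\item For $\Gt(q)$, take $s$ of order $3$ in the subgroup $\SL_2(q)$ of (F2). Its eigenvalues on $W$ are $\omega^{\langle\gamma,\beta^\vee\rangle}$, where $\omega$ is a primitive cube root of unity and $\gamma$ runs through the short roots. The exponents are $\pm1$ and $\pm2$, so no eigenvalue is $1$.
\end{itemize}
By Lemma~\ref{l:central}(d), the involution $z$ acts trivially on $U$. So does its normal closure in $S$, which contains $s$ by (F1) or (F2). Thus $s-1$ is not surjective on $V$, and $C_V(s)\ne0$. Since $z$ commutes with $s$, it fixes a nonzero vector of $C_V(s)$. That vector lies outside $W$, contradicting Lemma~\ref{l:central}(a).

\subsection*{Step 4: the remaining group}
We now have $W=\F_2^3$ and $G=S\cong\GL(W)$. By Lemma~\ref{l:central}(d), this simple group acts trivially on $U$. It is also transitive on $U\setminus\{0\}$, so $|U|=2$ and $V=\F_2^4$.

We show that the action on $V$ is uniquely determined. Identify $W$ with $\F_8$ and $G$ with $\GL(W)$. The subgroup $R=\GaL_1(8)$ has order $21$ and contains $\sigma\colon w\mapsto w^2$, with $C_W(\sigma)=\{0,1\}$. Fix a normal basis of $\F_8$ over $\F_2$, and let $\tau\in\GL(W)$ interchange two of its vectors and fix the third. Then $\tau$ is an involution inverting $\sigma$. The subgroup $\langle R,\tau\rangle$ has index at most $4$ in the simple group $G$ of order $168$, so it equals $G$.

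By Maschke's theorem, $R$ fixes a vector $v\notin W$. Then $\sigma$ fixes both $v$ and $\tau v$, so $\tau v-v\in\{0,1\}$. As $G$ is transitive on $V\setminus W$, it does not fix $v$. Therefore
\[
V=\F_8\oplus\F_2v,\qquad rv=v\quad(r\in R),\qquad \tau v=v+1.
\]
These formulas determine the action of $G$. So the groups satisfying our hypotheses and \eqref{e:size} form at most one conjugacy class. Since $H_3$ is such a group, $G$ is conjugate to $H_3$.

Finally, suppose that $|U|>|W|$. What we have proved applies to $G$ on $V^*$, so $V=\F_2^4$. It also applies to $H_1$ on $V^*$. Hence $G$ and $H_1$ are conjugate as subgroups of $\GL(V^*)$, and therefore as subgroups of $\GL(V)$. \qed

\end{document}
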